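\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\red}{\blacktriangleright}
\newcommand{\thc}{\vdash_{\mathrm{c}}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\A}{\Rightarrow}

\begin{document}

\title{Rewriting modulo non-linear equations\\
in the Calculus of Algebraic Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
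We prove the termination of $\beta$-reduction and rewriting, both taken modulo
algebraic equations, in the Calculus of Algebraic Constructions. The known
criterion for this calculus asks that equations be linear, have finite
equivalence classes and leave predicates alone. We lift these three
restrictions, and also allow one side of an equation to be a variable.

The first-order part of the system has to terminate under choice. This
condition is weaker than the usual ones and, for one-sorted systems, we show
that it is necessary. The higher-order part follows a General Schema which
accepts non-linear equations and recursion under binders modulo associativity
and commutativity.
\end{abstract}

\section{Introduction}

In the Calculus of Algebraic Constructions (CAC) \cite{b01,b05}, the user may
define functions and predicates by rewrite rules, and types are identified up
to these rules. Since laws like commutativity cannot be oriented, one also wants
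to rewrite modulo equations. Blanqui \cite{b03} stated that $\beta$-reduction
and rewriting modulo terminate if the rules satisfy the usual conditions and the
equations are linear, have finite classes, do not bear on predicate symbols and
follow a version of the General Schema. He later observed that, for higher-order
symbols, his proof only concerns rewriting with matching modulo the equations
\cite{b07}. He then treated rewriting on equivalence classes in the simply typed
$\lambda$-calculus \cite{b16}, for non-collapsing equations that commute with
$\beta$-reduction, a property obtained from linearity. In Coq modulo theory
\cite{strub,js}, a first-order theory is built into the conversion rule, but
computation is limited to $\beta$-reduction and recursors.

We prove a termination theorem for CAC (Theorem~\ref{main}) in which equations
may be non-linear, may be collapsing, may have infinite classes and may bear on
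predicates. It applies to distributivity and to the law of a neutral element,
the two examples that \cite{b03} has to set aside. Its conclusion is stronger as
well, since $\beta$-steps too are taken modulo the equations. On the first-order
part, linearity, finiteness and non-duplication give way to one condition, which
is the weakest possible for one-sorted systems (Theorem~\ref{exact}). On the
higher-order part, the statement of \cite{b03} needs a correction
(Example~\ref{ex-status}), and we give two ways of comparing recursive calls
that are sound modulo equations.

The proof uses Girard's candidates \cite{glt} and the notions of accessibility
and computability closure of \cite{b05}. Our first-order condition is an
infinitary form of Gramlich's termination under non-deterministic collapse
\cite{gramlich}. That property was used modulo associativity and commutativity
(AC) by March\'e and Urbain \cite{mu}, and for the first-order part of simply
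typed systems by Fuhs and Kop \cite{fk}. The idea of obtaining a partial
interpretation of types as a least fixpoint comes from \cite{bgh}.

\section{The Calculus of Algebraic Constructions}

We follow the notations of \cite{b03}, except that a symbol always comes with
all its arguments, as in \cite{b01}:
\[ t ::= s \mid x \mid f(\vec t) \mid [x:t]t \mid tt \mid (x:t)t
\qquad (s\in\{\star,\Box\}). \]
Each of the countably many symbols $f$ has a closed type
$\tau_f=(\vec x:\vec T)U$, with one variable per argument. We call $U$ its
\emph{output type}. A term made of symbols and variables is \emph{algebraic}.
We write $t\rhd u$ if $u$ is a proper subterm of $t$ reached through arguments
of symbols only.

Terms fall into the three usual strata: objects, predicates, and kinds
$(\vec x:\vec T)\star$. Each variable and symbol is declared to be an object or
a predicate, and predicate symbols have output type $\star$. We only consider
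terms, substitutions and $\beta$-steps that respect the strata, as well-typed
ones always do. This amounts to having two abstractions and two applications,
one for object arguments and one for predicate arguments.

The typing rules are (ax), (var), (weak), (prod), (abs) and (app) of the
Calculus of Constructions \cite{bar}, with a premise $\Delta\vdash A:s$ for the
type $A$ of each bound variable, together with
\[
\mbox{(symb)}~\frac{\Delta\vdash\tau_g:s\quad \Delta\vdash m_i:V_i\delta
~~(\mbox{all } i)}{\Delta\vdash g(\vec m):V\delta}
\qquad
\mbox{(conv)}~\frac{\Delta\vdash t:T\quad\Delta\vdash T':s\quad T\equiv T'}
{\Delta\vdash t:T'}
\]
where $\tau_g=(\vec y:\vec V)V$, $\delta=\{\vec y\mapsto\vec m\}$, and $\equiv$
is the conversion defined in the next section.

We fix a \emph{precedence}, that is, a quasi-ordering on symbols with
well-founded strict part $>$ and equivalence $\simeq$. Every predicate symbol
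is declared \emph{opaque}, \emph{inductive} or \emph{defined}, and a term headed
by an opaque symbol is called opaque too. Opaque symbols include the first-order
data types, such as $nat$. Defined symbols are those that may be rewritten to
arbitrary predicates.

A \emph{constructor} of an inductive symbol $C$ is any symbol $c$ of type
$(\vec y:\vec U)C(\vec v)$, even if it has rules or equations. It has a set
$\Acc(c)$ of \emph{accessible} positions. For $j\in\Acc(c)$, every predicate
variable free in $U_j$ must be one of the $v_i$. Moreover, outside objects, every
non-opaque predicate symbol of $U_j$ must be inductive, and either smaller than
$C$, or equivalent to $C$ and at a \emph{positive} position. A position is
positive if it is reached by going only through products that are not kinds, an
even number of times to the left.

\section{Rewriting modulo}

Let $\cR$ be a set of rules $l\to r$, where $l$ is algebraic and not a variable,
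and $\FV(r)\subseteq\FV(l)$. Let $\cE$ be a set of equations between algebraic
terms having the same variables. One side of an equation may be a variable, in
which case the equation is \emph{collapsing}. An \emph{oriented equation} is an
equation read from a side that is not a variable. The two sides of a rule or
oriented equation belong to the same stratum, the left one is not headed by an
inductive symbol, and if the left one is opaque then so is the right one.

Let ${\to}={\to_\beta}\cup{\to_\cR}\cup{\to_\cE}$, where $\to_\cE$ uses the
oriented equations, and let $\equiv$ be the equivalence generated by $\to$. As
in \cite{b03}, we assume that $\to$ preserves typing.

Fix an infinite environment that declares infinitely many variables of each type
and kind well-formed in it, and let $\W$ be the set of terms typable in it. Up to
renaming, $\W$ contains all typable terms. We write $u::A$ if $u\in\W$ has a type
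convertible to $A$. Let $\sim$ be the equivalence generated by $\to_\cE$ on
$\W$. The relation whose termination we study is
\[ t\red u \quad\mbox{iff}\quad t\sim t'\to_{\beta\cR}u'\sim u
\mbox{ for some } t',u'. \]
It contains the relation ${\to_\beta}\cup{\sim\to_\cR}$ of \cite{b03}. From now
on, a \emph{reduct} is a $\red$-reduct unless stated otherwise, and $\SN$ is the
set of terms of $\W$ from which $\red$ terminates.

Two examples show what has to be ruled out.

\begin{example}
Linearity cannot simply be deleted. The equation $f(0,y)=f(y,y)$ preserves the
height of terms, so its classes are finite. Yet, with $t=([x:nat]x)\,0$, we have
$f(0,t)\sim f(t,t)\to_\beta f(0,t)$.
\end{example}

\begin{example}\label{ex-status}
Equations must agree with the comparison of recursive calls. Regard $+$ as a
higher-order symbol on $nat$. The rule $s(x)+y\to x+s(y)$ with lexicographic
status, taken modulo commutativity, meets all the conditions printed in
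\cite{b03}. So does the rule $(x+y)+z\to y+y$ with multiset status, taken modulo
associativity. Both loop, even for matching modulo:
\[ s(0)+0\to 0+s(0)\sim s(0)+0, \]
\[ (0+(0+0))+0\to(0+0)+(0+0)\sim(0+(0+0))+0. \]
\end{example}

\section{Conditions of strong normalization}

\subsubsection*{First-order symbols.}
The symbols are divided into \emph{first-order} ones ($\cF_1$) and
\emph{higher-order} ones ($\cF_\omega$), equivalent symbols lying on the same
side. Let $\cR_\iota$ and $\cE_\iota$ be the rules and oriented equations whose
left-hand side is headed by a symbol of $\cF_\iota$. Both sides of the elements
of $\cR_1\cup\cE_1$ must be algebraic terms over $\cF_1$. In contrast with
\cite{b03}, the types of first-order symbols are unrestricted and may be
polymorphic.

A first-order symbol is \emph{flat} if it is an opaque or inductive predicate
symbol, or if its output type is opaque. In a non-collapsing equation, both heads
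are flat or neither is. A collapsing equation relates an object variable to a
term with a flat head.

We also choose a set of \emph{strict} symbols, on which structural recursion
will be allowed. It must contain every non-flat first-order symbol that heads a
side of an equation.

\begin{definition}[Termination under choice]
A \emph{choice system} is a countable set $\cG$ of rules $\kappa\to t$, where
$\kappa$ is taken from a well-founded ordered set of new constants and $t$ is a
closed algebraic term whose new constants are smaller than $\kappa$. A pair
$(R,E)$ of algebraic rules and equations \emph{terminates under choice} if, for
every choice system $\cG$, $R\cup\cG$ terminates modulo $E$ on untyped algebraic
terms. It terminates under \emph{finite} choice if this holds for every finite
$\cG$.
\end{definition}

This is a property of first-order rewriting alone. Section~\ref{sec-choice} gives
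ways of proving it.

\subsubsection*{The General Schema.}
Consider a rule or oriented equation $l\to r$, where $l=f(\vec l)$, $f$ is not
flat, $\tau_f=(\vec x:\vec T)U$ and $\gamma=\{\vec x\mapsto\vec l\}$. As in
\cite{b03,b05}, it comes with an environment $\Gamma$ declaring variables of $l$,
and with an idempotent substitution $\rho$, involving only variables of $l$, that
accounts for the non-linearities due to typing. We assume that, whenever
$l\sigma\in\W$, we have $x\sigma\equiv x\rho\sigma$ for all $x$, and
$x\sigma::x\Gamma\sigma$ for all $x\in\dom(\Gamma)$.

Write $T\doteq T'$ if $T\rho$ and $T'\rho$ are headed by the same inductive
symbol and have the same predicate arguments. Let $c$ be a constructor of type
$(\vec y:\vec U)C(\vec v)$ and $\delta=\{\vec y\mapsto\vec u\}$. If
$T\doteq C(\vec v)\delta$ and $j\in\Acc(c)$, we say that $(c(\vec u):T)$
\emph{gives access} to $(u_j:U_j\delta)$. The access is \emph{recursive} if
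$U_j=(\vec z:\vec Z)D(\vec w)$, where $D\simeq C$ and no symbol equivalent to $C$
occurs in $\vec Z$ outside objects. A pair is \emph{accessible} if zero or more
accesses lead to it from some $(l_i:T_i\gamma)$. We call $l\to r$
\emph{well-formed} if:
\begin{itemize}
\item the terms $l_i\rho$ that are predicates are pairwise distinct variables;
\item for each $x\in\dom(\Gamma)$, either $x\Gamma$ is $\star$ or opaque, or there
is an accessible pair $(x:T)$ with $T\rho=x\Gamma\rho$;
\item for each predicate variable $x\in\dom(\Gamma)$, there is $i$ such that
$x\rho=l_i\rho$ and $x\Gamma\rho=T_i\gamma\rho$.
\end{itemize}

The \emph{computability closure} $\thc$ is the typing relation with three
changes. The variables of $l$ are never bound. The side condition of (conv) is
$T\rho\equiv T'\rho$. Finally, (symb) applies to $g(\vec m)$ only if $g$ is flat,
or $g<f$, or $g\simeq f$ and $g(\vec m)$ is \emph{decreasing} in the sense given
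below.

\begin{definition}[General Schema]
A well-formed rule satisfies the General Schema if $\Gamma\thc r:U\gamma\rho$.
A well-formed oriented equation $l\to g(\vec m)$, with
$\tau_g=(\vec y:\vec V)V$ and $\delta=\{\vec y\mapsto\vec m\}$, satisfies it if:
\begin{itemize}
\item $g\simeq f$, $\Gamma\thc\tau_g:s$, and $\Gamma\thc m_i:V_i\delta$ for all
$i$;
\item $V\delta\rho\equiv U\gamma\rho$;
\item if $f$ is a constructor, then so is $g$, and $V\delta\doteq U\gamma$.
\end{itemize}
\end{definition}

It remains to say when $g(\vec m)$ is decreasing. If $f\in\cF_1$, it is enough
that $g(\vec m)$ be a subterm of $r$, and a proper one in the case of an
equation. Each precedence class of $\cF_\omega$ is given either a status or
weights.

\subsubsection*{Classes with a status.}
Every symbol of the class has a list of \emph{groups} of argument positions. The
length of the list is common to the class, and so is the \emph{mode} of the
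$k$-th group, which is structural or inductive. The declared types of an
inductive group are headed by inductive symbols. We compare an argument
$(l_i:T_i\gamma)$ with an argument $(m:M)$ of $g(\vec m)$, where $M$ is its
instantiated declared type, as follows.
\begin{itemize}
\item \emph{Structural mode.} They are equal if $l_i=m$. The first is greater if
$l_i\rhd m$ and the head of $l_i$ is strict.
\item \emph{Inductive mode.} They are equal if $l_i=m$ and $T_i\gamma\doteq M$.
The first is greater if one or more recursive accesses lead from it to a pair
$(t:(\vec z:\vec Z)D(\vec w))$ such that $m=t\,\vec u$,
$M\doteq D(\vec w)\{\vec z\mapsto\vec u\}$ and
$\Delta\thc u_k:Z_k\{\vec z\mapsto\vec u\}$ for all $k$. These judgments count as
additional premises of (symb).
\end{itemize}
Groups are compared as multisets and lists of groups lexicographically. The term
$g(\vec m)$ is decreasing if its list is smaller than that of $l$. Every equation
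of the class must permute the arguments in such a way that corresponding groups
are equal.

\subsubsection*{Classes with weights.}
This second method, related to monotone interpretations \cite{vdp}, is meant for
equations like associativity. It uses a set $\cH$ of constructors that contains
the class. Each $c\in\cH$, say a constructor of $C$, has some \emph{weighted}
positions, chosen among the accessible ones. Their declared type must be
$D(\vec w)$ (\emph{direct} position) or $N\A D(\vec w)$ (\emph{functional}
position), with $D\simeq C$ and $N$ opaque. Moreover, $c$ has a function
$\hat c$ on the ordinals $\ge2$, with one argument per weighted position,
strictly increasing in each. \emph{Weighted terms} $e$ and \emph{weighted
functions} $d$ are given by
\[ e::= x\mid y\,u\mid c(\vec t) \qquad\qquad d::= y\mid [n:N]e. \]
Here $u$ is any term, $c\in\cH$, and $t_j$ is a weighted term if $j$ is direct, a
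weighted function if $j$ is functional, and arbitrary otherwise. The letters $x$
and $y$ range over the variables that occur, respectively, at the direct and
functional positions of the left-hand side at hand. Reading variables as ordinals
$\ge2$, we put
\[ \|x\|=x,\quad \|y\|=\|y\,u\|=y,\quad \|[n:N]e\|=\|e\|,\quad
\|c(\vec t)\|=\hat c(\|t_j\|)_{j\ \mathrm{weighted}}. \]
Weights are compared for all values of the variables. We require the following.
\begin{itemize}
\item[(i)] In a rule $l\to r$ headed by a symbol of $\cH$, both sides are weighted
terms and $\|l\|>\|r\|$.
\item[(ii)] In an equation $l=r$ with a head in $\cH$, both sides are weighted
terms headed by symbols of $\cH$, and $\|l\|=\|r\|$. The arguments at non-direct
positions are variables, which occur at no direct position.
\item[(iii)] The equations of (ii), with no rule, terminate under choice.
\end{itemize}
Then $g(\vec m)$ is decreasing if it is a weighted term and $\|g(\vec m)\|<\|l\|$.

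\medskip
We can now state the main result.

\begin{theorem}[Strong normalization modulo equations]\label{main}
The relation $\red$ terminates on $\W$ under the following conditions.
\begin{itemize}
\item[\textup{(A)}] $(\cR_1,\cE_1)$ terminates under choice.
\item[\textup{(B)}] The rules and oriented equations whose head is not flat
satisfy the General Schema.
\item[\textup{(C)}] There is no infinite sequence
$t_0\sim t_0'\rhd t_1\sim t_1'\rhd\cdots$ in which every $t_i'$ has a strict
head.
\item[\textup{(D)}] If there are defined predicate symbols, then:
\begin{itemize}
\item In a rule or oriented equation $l\to r$ headed by such a symbol, the
predicate arguments of $l$ are variables occurring once in $l$. For a rule, they
include the free predicate variables of $r$. For an equation, they are the
predicate arguments of $r$.
\item There is a set $\cQ$ of rules and oriented equations of the system such
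that ${\to_\beta}\cup{\to_\cQ}$ is confluent and generates $\equiv$, and no
left-hand side of $\cQ$ unifies with a proper non-variable subterm of such an
$l$, the variable occurrences of $l$ being renamed apart.
\end{itemize}
\end{itemize}
If $\cR$ and the $\sim$-classes are finite, finite choice suffices in
\textup{(A)}. Moreover, \textup{(A)} may be replaced by:
\begin{itemize}
\item[\textup{(A$'$)}] Every rule has a flat head, $\cR_1$ terminates modulo
$\cE_1$ on untyped algebraic terms, and $(\emptyset,\cE_1)$ terminates under
choice.
\end{itemize}
\end{theorem}

Let us compare these conditions with those of \cite{b03}. Linear equations and
non-duplicating rules that terminate modulo them satisfy (A), by
Proposition~\ref{criteria} below. Likewise, (A$'$) generalizes the case in which
there is no higher-order rule and duplication is allowed. If the classes are
finite, (C) holds with all symbols strict, since an infinite sequence would
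produce arbitrarily large terms equivalent to $t_0$ \cite{jk}. In (D), one may
take all the rules and equations for $\cQ$, and critical pairs at the root of
predicate rules are now permitted. The substantial new demand is that
higher-order equations respect the status or the weights, and
Example~\ref{ex-status} shows that some such demand is unavoidable. There are also
minor differences of setting: symbols are fully applied, conversion is the full
equivalence on stratified terms, and the predicate arguments of a defined
predicate are not repeated in its left-hand sides.

Equations may thus bear on opaque and on defined predicates. They cannot be
allowed on inductive ones, even when typing is preserved. Let $pair(A,B,a,b)$ be
the constructor of $A\wedge B$, let $\wedge$ be commutative, and take the rule
$\pi(A,B,pair(A,B,a,b))\to a$. We can then imitate Girard's operator $J$
\cite{girard71}. Put $R=(X:\star)X\A X$, $d=[z:R]z\,R\,z$ and
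\[ D=[X:\star]\,\pi(X\A X,\,R\A R,\,pair(R\A R,\,X\A X,\,d,\,[x:X]x)). \]
Then $D$ has type $R$ and $D\,R\,D\to^+ d\,D\to D\,R\,D$.

\section{Strong normalization proof}

We assume the hypotheses of Theorem~\ref{main}. We first analyse the equivalence
classes, then interpret types, and finally show that all symbols are computable.

\subsubsection*{Equivalence classes.}
Let $\approx$ be the least congruence that relates any two convertible objects
and any two convertible opaque terms.

\begin{lemma}\label{conv}
If $T\equiv T'$, then $T\to^*T_1\approx T_1'$ and $T'\to^*T_1'$ for some $T_1$
and $T_1'$. Hence products and inductive symbols are injective for $\equiv$, and
a product, an opaque term and terms headed by distinct inductive symbols are
never convertible to one another.
\end{lemma}

\begin{proof}
If there are defined symbols, use the confluence in (D). Otherwise, every rule or
equation step is contained in $\approx$. Two terms related by $\approx$ have the
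same shape outside objects and opaque terms, and $\approx$ is preserved by
substituting related terms. So, if $T\approx T'$ and $T\to_\beta T_1$, then
$T_1\approx T'$ or $T_1\approx T_1'$ for a $\beta$-reduct $T_1'$ of $T'$. As
$\beta$ is confluent, the relation
${\to_\beta^*}\,{\approx}\,{\leftarrow_\beta^*}$ is therefore transitive, and so
it contains $\equiv$. The consequences follow because $\to$ and $\approx$ preserve
each of the shapes listed. \qed
\end{proof}

Thus $\beta$-steps always preserve typing, and the standard properties hold:
substitution, inversion, and uniqueness of types up to $\equiv$. We often use
\emph{replacement}: in a term of $\W$, an argument of a symbol or a component of
an application can be replaced by a convertible term of the same type without
changing the type. In particular, $\sim$ and $\red$ are compatible with these
contexts.

A term of $\W$ is \emph{basic} if it has an opaque type, and is an \emph{alien} if
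its root is not a first-order symbol. Let $\sim_0$ be the equivalence generated by
the equation steps in $\W$ other than collapsing steps at the root. Let $\sim_1$
be equality modulo $\cE_1$ on untyped algebraic terms.

\begin{lemma}\label{layers}
If $t$ is not basic and $t\sim t'$, then $t\sim_0t'$. If $t$ is an alien or is
not basic, and $t\red u$, then $t\sim_0t'\to_{\beta\cR}u'\sim u$ for some $t'$ and
$u'$.
\end{lemma}

\begin{proof}
Both sides of an instance of a collapsing equation are basic, and $\sim$ preserves
types. This settles the non-basic case.

Suppose that $x\sim_1K$. Then $x$ is the only variable of $K$, and it occurs in
$K$. It occurs only once: otherwise the choice rule $\kappa\to\kappa'$ would
rewrite $\kappa$, modulo $\cE_1$, to a term containing $\kappa$. Also, $K$ is
$\cR_1$-normal: otherwise, by instantiating $x$, every term would be reducible
modulo $\cE_1$.

Now let $t$ be a basic alien. We claim that every term equivalent to $t$ has the
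form $K[t']$, where $t'$ is an alien, $t\sim_0t'$ and $x\sim_1K[x]$. Consider a
further equation step, in either direction. If it is strictly inside $t'$, or is
an $\cE_\omega$-step at the root of $t'$, it extends $t\sim_0t'$. Otherwise it is
an $\cE_1$-step at a position of $K[x]$. As $t'$ is the only maximal alien and
occurs once, this is an instance of a step on $K[x]$. This proves the claim. By
replacement, the same $\cE_1$-steps give $w\sim K[w]$ for every $w$ convertible to
$t$ and of the same type. Since $K[x]$ is $\cR_1$-normal, a $\beta\cR$-step from
$K[t']$ yields $K[u']$ with $t'\to_{\beta\cR}u'$, and $K[u']\sim u'$. \qed
\end{proof}

\begin{lemma}\label{height}
There is a map $h$ from $\SN$ to ordinals, constant on $\sim$-classes, such that
$h(t)>h(u)$ whenever $t\red t'\unrhd u$, or $t\sim t'\rhd u$ and $t'$ has a strict
head.
\end{lemma}

\begin{proof}
Take an infinite sequence of such steps from $t\in\SN$, and put every term back
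into its context. This gives a sequence of $\sim$ and $\red$ steps from $t$, so
only finitely many steps are of the first form. The remaining ones contradict (C).
Let $h$ be the ordinal height for this well-founded relation. \qed
\end{proof}

\begin{theorem}[Normalization of first-order symbols]\label{fo}
If $f\in\cF_1$, $f(\vec t)\in\W$ and $\vec t\in\SN$, then $f(\vec t)\in\SN$.
\end{theorem}

\begin{proof}
Call a term of $\W$ \emph{tame} if its maximal aliens are in $\SN$, and call the
part above them its \emph{cap}. The term $f(\vec t)$ is tame. A step in the cap
introduces no new alien, and a step in an alien replaces it by a term of $\SN$. So
$\sim$ and $\red$ preserve tameness.

For each alien $a\in\SN$, take a constant $\kappa_a$ depending only on the
$\sim$-class of $a$. Let $\phi(t)$ be the tame term $t$ with every maximal alien
$a$ replaced by $\kappa_a$. The rules $\kappa_a\to\phi(u)$, for $a\red u$, form a
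choice system $\cG$, by Lemma~\ref{height}. Now $\phi$ maps:
\begin{itemize}
\item an equation step in the cap, including the creation of a collapsing redex
around an alien, to an $\cE_1$-step;
\item any other equation step to an equality, since it replaces an alien by an
equivalent alien;
\item a rule step in the cap to an $\cR_1$-step;
\item a $\beta\cR$-step in an alien to a $\cG$-step.
\end{itemize}
Hence (A) excludes infinite reductions from tame terms. If $\cR$ and the classes
are finite, each constant has finitely many rules, and by K\"onig's lemma only a
finite part of $\cG$ is reachable from a given term.

Assume now (A$'$). Following Dougherty \cite{dougherty}, we project on
$\beta$-normal forms. A tame term $t$ is strongly $\beta$-normalizing, and its
normal form $\beta(t)$ is obtained by normalizing its maximal aliens. We claim
that, if $t\to u$ by a rule or oriented equation $l\to r$, then
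$\beta(t)\to^*\beta(u)$ by $l\to r$. Replace the redex $l\sigma$ by
$k(\vec x\sigma)$, where $k$ is a new symbol and $\vec x$ lists the variables of
$l$. For a term $w$, let $w^l$ and $w^r$ be obtained by expanding $k$ into $l$ and
into $r$. A $\beta$-step on $w$ gives at least one $\beta$-step on $w^l$, and zero
or more on $w^r$. So the new term has a $\beta$-normal form $n$, with
$n^l=\beta(t)$ and $u\to_\beta^*n^r$. The term $n^r$ is $\beta$-normal too:
indeed $r$ is algebraic, and if it is a variable then the instances of $l$ are
basic, hence never applied. As $n^l\to^*n^r$, the claim follows.

Let $\chi(t)$ be the cap of $\beta(t)$, with one variable put for all its maximal
aliens. Then $\chi$ maps $\beta$-steps to equalities, equation steps into
$\sim_1$, and rule steps to sequences of $\cR_1$-steps. Such a sequence is
non-empty if the step is in the cap of $t$. Therefore a reduction from a tame term
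has finitely many rule steps in caps. After the last one, $\phi$ maps it to a
$\cG$-reduction modulo $\cE_1$, which is finite. \qed
\end{proof}

\subsubsection*{Interpretation of types.}
A term of $\W$ is \emph{neutral} if it is $\sim$-equivalent neither to an
abstraction nor to a term headed by a constructor. By Lemmas~\ref{conv} and
\ref{layers}, basic terms, variables and applications are neutral. A
\emph{candidate} is a subset of $\SN$ that is closed under $\sim$ and $\red$, and
contains every neutral term all of whose reducts it contains.

The set $\SN$ is a candidate. Every candidate contains the variables, which are
normal by Lemma~\ref{layers}. By induction on $\red$, it also contains the basic
terms of $\SN$. If a subset of $\SN$ is closed under $\sim$ and $\red$, the least
candidate containing it is obtained by adding neutral terms only.

Objects will have the value $\bullet$, and predicates will have candidates or
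functions as values. All values lie in the union of the finitely iterated power
sets of the set of terms and $\bullet$, so they form a set. A \emph{valuation}
$\eta=(\theta,\xi)$ consists of a substitution and an assignment of values to
variables. For a pair $a=(u,S)$, let $\eta^a_x$ be $\eta$ with $x$ mapped to $a$,
and let $\ov a$ be $a$ with $u$ replaced by its $\equiv$-class.

We define the value $\I t_\eta$ of an object or predicate $t$, and two sets
$\Tm_\eta(A)$ and $\Val_\eta(A)$ for a predicate or kind $A$. We use the
abbreviations
\[ \pr t_\eta=(t\theta,\I t_\eta),\qquad
|A|_\eta=\{(u,S)\in\Tm_\eta(A)\times\Val_\eta(A)\mid u::A\theta\}. \]
The definition depends on candidates $I_C(\vec S)$ for inductive $C$, and on a
partial function $I$ with candidates as results. Both are built afterwards.
\begin{itemize}
\item $\I t_\eta=\bullet$ if $t$ is an object, $\I t_\eta=\SN$ if $t$ is opaque,
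and $\I x_\eta=x\xi$.
\item $\I{C(\vec t)}_\eta=I_C(\I{\vec t}_\eta)$ if $C$ is inductive, and
$\I{F(\vec t)}_\eta=I(F,\ov{\pr{\vec t}_\eta})$ if $F$ is defined.
\item For a predicate $P$, $\I{P\,u}_\eta=\I P_\eta(\ov{\pr u_\eta})$, and
$\I{[x:A]P}_\eta$ is the function $\ov a\mapsto\I P_{\eta^a_x}$, for
$a\in|A|_\eta$.
\item $\Tm_\eta((x:A)B)$ is the set of $t\in\SN$ such that, for all
$a=(u,S)\in|A|_\eta$, $tu\in\W$ implies $tu\in\Tm_{\eta^a_x}(B)$. If $B$ is a
predicate, this set is also $\I{(x:A)B}_\eta$.
\item For a predicate $A$, $\Tm_\eta(A)=\I A_\eta$ and $\Val_\eta(A)=\{\bullet\}$.
\item $\Tm_\eta(\star)=\SN$, and $\Val_\eta(\star)$ is the set of candidates. For
a kind $K$, $\Val_\eta((x:A)K)$ is the set of functions mapping $\ov a$, for
$a\in|A|_\eta$, to an element of $\Val_{\eta^a_x}(K)$.
\end{itemize}
A clause \emph{fails} if $I$ is undefined, if an application is meaningless, or if
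$\Tm_\eta(A)$ is asked for and $\I A_\eta$ is not a candidate. Its result is then
$\SN$. A term is \emph{proper} under $\eta$ if no failure occurs in its
evaluation, for any of the pairs $a$ considered. It is a \emph{proper type} if, in
addition, its set $\Tm_\eta$ is obtained without failure. Objects and opaque terms
are always proper. By the \emph{interpretation} of a term we mean all these data.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The interpretation of $t$, and whether $t$ is proper, depend only on
$\ov{\pr x_\eta}$ for $x\in\FV(t)$. They are invariant under $\approx$.
\item The interpretation of $t\gamma$ under $\eta$ is that of $t$ under
$x\mapsto\pr{x\gamma}_\eta$. If the former is proper, so is the latter. The
converse holds if $x\gamma$ is proper for all $x\in\FV(t)$.
\item If $t$ is proper, it stays so, with the same interpretation, when $I$ is
extended.
\item $\Tm_\eta(A)$ is a candidate and $\Val_\eta(A)$ is not empty.
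\end{enumerate}
\end{lemma}

\begin{proof}
By induction on terms. For (1), which also shows that the function interpreting an
abstraction is well defined, note that $\theta$ is only used through
$\equiv$-classes and through $::$. Items (2) and (3) are immediate in each clause.

In (4), only the set $Y=\Tm_\eta((x:A)B)$ needs an argument. It is closed under
$\sim$ and $\red$ by replacement. Let $t$ be neutral with all its reducts in $Y$,
and let $(u,S)\in|A|_\eta$ with $tu\in\W$. By Lemma~\ref{layers}, a reduct of $tu$
is equivalent to some $t'u$ with $t\red t'$, or to some $tu'$ with $u\red u'$. By
(1), $B$ has the same interpretation for $(u,S)$ and $(u',S)$. So, by induction on
$u$, the required candidate contains all the reducts of the neutral term $tu$,
hence $tu$ itself. \qed
\end{proof}

We build $I_C$ by induction on the precedence, for a whole class of inductive
symbols at once, in the manner of \cite{mendler,b05}. Given a family $J$ of
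candidates $J_C(\vec S)$, let $\Phi(J)_C(\vec S)$ be the set of $t\in\SN$ such
that
\[ t\red^*\,\sim c(\vec u)\quad\mbox{implies}\quad u_j\in\Tm(U_j) \]
for every constructor $c:(\vec y:\vec U)C(\vec v)$ and every $j\in\Acc(c)$. Here
$U_j$ is interpreted with $J$ for the symbols of the class, with $\vec u$ for
$\vec y$, and with the value $S_i$ for a predicate variable whose first place in
$\vec v$ is $i$. This set is a candidate, and $\Phi$ is monotone by positivity.

Let $J^\alpha$ be, componentwise, the least candidate containing all the
$\Phi(J^{\alpha'})$ with $\alpha'<\alpha$. This increasing sequence reaches a
fixpoint of $\Phi$, which we take for $(I_C)_C$. The \emph{stage} of
$t\in I_C(\vec S)$ is the least $\alpha$ such that $t\in J^\alpha_C(\vec S)$. It is
invariant under $\sim$ and does not increase under $\red$. Since only neutral
terms are added to the unions, we have:
\begin{equation}\label{stage}
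\mbox{a non-neutral term of }J^\alpha_C(\vec S)\mbox{ is in }
\Phi(J^{\alpha'})_C(\vec S)\mbox{ for some }\alpha'<\alpha.
\end{equation}

We turn to defined symbols. For each oriented equation $F(\vec l)\to G(\vec m)$
between them and each $\eta$, \emph{link} the tuples $(F,\ov{\pr{\vec l}_\eta})$
and $(G,\ov{\pr{\vec m}_\eta})$. Predicate arguments are variables here, so this
does not depend on $I$. An \emph{unfolding} of a tuple is a pair $(r,\eta)$ such
that $G(\vec l)\to r$ is a rule and a chain of links, possibly empty, joins the
tuple to $(G,\ov{\pr{\vec l}_\eta})$.

Let $\Psi(I)$ map a tuple with no unfolding to $\SN$. Let it map any other tuple to
the candidate $Y$ if, for all its unfoldings $(r,\eta)$, $r$ is proper under $\eta$
and $\I r_\eta=Y$. By Lemma~\ref{basic}(3), $\Psi$ is monotone for the inclusion
of partial functions. We take for $I$ its least fixpoint.

\begin{lemma}\label{invariance}
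If $T\equiv T'$ and both are proper under $\eta$, they have the same
interpretation.
\end{lemma}

\begin{proof}
By Lemmas~\ref{conv} and \ref{basic}(1), it suffices to show that, if $t$ is proper
and $t\to t'$, then $t'$ is proper and has the same interpretation. We use
induction on $t$. There is nothing to prove for objects and opaque terms, and
steps below the root follow from the induction hypothesis. Three cases remain.
\begin{itemize}
\item $t=([x:A]P)\,u$. Then $u$ is proper and $\ov{\pr u_\eta}=\ov a$ for some
$a\in|A|_\eta$. As $P$ is proper under $\eta^a_x$, Lemma~\ref{basic}(1,2) applies.
\item $t=F(\vec l)\sigma$ and $t'=r\sigma$, by a rule. Then $(r,\pr\sigma_\eta)$ is
an unfolding of a tuple on which $I$ is defined. The predicate variables of $r$
are among $\vec l$, so their images are proper and Lemma~\ref{basic}(2) applies.
\item An equation step between defined symbols. The two tuples are linked, so they
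have the same unfoldings, and the two terms have the same predicate arguments.
\qed
\end{itemize}
\end{proof}

\subsubsection*{Calls and their measure.}
Write $\eta\models\Delta$ if $\pr x_\eta\in|x\Delta|_\eta$ for all
$x\in\dom(\Delta)$. Let $\tau_f=(\vec x:\vec T)U$. A \emph{call} is a tuple
$p=(f,\vec a)$ with $a_i=(t_i,S_i)$. Its \emph{term} is $f(\vec t)$, and we read
$\vec a$ as a valuation of $\vec x$. The call is \emph{valid} if
$f(\vec t)\in\W$, $\vec a\models\vec x:\vec T$, and $U$ is a proper type under
$\vec a$. It is \emph{computable} if $f(\vec t)\in\Tm_{\vec a}(U)$ and, when $f$ is
a defined predicate symbol, $I(f,\ov{\vec a})$ is defined. Replacing $t_i$ by an
equivalent term or by a reduct preserves validity and $\Tm_{\vec a}(U)$.

In the next three lemmas, $l\to r$ is a rule or oriented equation with a non-flat
head, and we keep the notations of the General Schema.

\begin{lemma}\label{match}
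Let $p=(f,\vec a)$ be a valid call with term $l\sigma$. There is a valuation
$\eta_p=(\sigma,\xi)$ of the variables of $l$ such that
$\pr{\vec l}_{\eta_p}=\vec a$ and $\eta_p\models\Gamma$. Under any extension of
$\eta_p$, the terms $t$ and $t\rho$ have the same interpretation.
\end{lemma}

\begin{proof}
Give the value $S_i$ to $l_i\rho$ when $l_i$ is a predicate, and the value $\SN$ to
the other predicate variables outside $\dom(\rho)$. Give $x\in\dom(\rho)$ the value
of $x\rho$. Since $x\sigma\equiv x\rho\sigma$, the last assertion follows from
Lemma~\ref{basic}(1,2). It implies $\pr{\vec l}_{\eta_p}=\vec a$.

Every accessible pair $(t:T)$ satisfies $t\sigma\in\Tm_{\eta_p}(T)$. For
$(l_i:T_i\gamma)$, this is validity. An access from $(c(\vec u):T)$ preserves the
property because $I_C=\Phi(I)_C$: by $\doteq$, the valuation used in the definition
of $\Phi$ agrees with $\pr{\vec u}_{\eta_p}$ on the free variables of $U_j$.

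Let $x\in\dom(\Gamma)$. If $x\Gamma$ is $\star$ or opaque, then
$x\sigma\in\SN=\Tm(x\Gamma)$, because $l_i\sigma\unrhd x\sigma$ for some $i$.
Otherwise $x\sigma\in\Tm(x\Gamma)$ by accessibility. The third clause of
well-formedness gives $x\xi\in\Val(x\Gamma)$, and $x\sigma::x\Gamma\sigma$ holds by
assumption. \qed
\end{proof}

\begin{lemma}\label{measure}
The valid calls of the non-flat symbols of a precedence class have a measure $\mu$,
with values in a well-founded order, with the following properties.
\begin{enumerate}
\item $\mu$ is unchanged when an argument is replaced by an equivalent one, and
decreases when it is replaced by a reduct.
\item If $p$ has term $l\sigma$, $l\to g(\vec m)$ is an oriented equation and
$q=(g,\pr{\vec m}_{\eta_p})$ is valid, then $\mu(q)=\mu(p)$.
\item Let $p$ have term $l\sigma$, let $g(\vec m)$ be decreasing, and let
$\eta=(\theta,\xi)$ extend $\eta_p$. If $q=(g,\pr{\vec m}_\eta)$ is valid and
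$\pr u_\eta\in|Z|_\eta$ for each additional premise $\Delta\thc u:Z$, then
$\mu(q)<\mu(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{First-order class.} By Theorem~\ref{fo}, we can take $\mu(p)=h(f(\vec t))$.
Item (3) holds because $l\sigma\red r\sigma\unrhd g(\vec m)\sigma$ for a rule,
whereas for an equation $l\sigma\sim r\sigma\rhd g(\vec m)\sigma$ and $r$ has a
strict head.

\smallskip
\emph{Class with a status.} The rank of $t_i$ is $h(t_i)$ in a structural group. In
an inductive group, it is the stage of $t_i$ in $\Tm_{\vec a}(T_i)$. Let $\mu(p)$
be the list of the multisets of ranks of the groups, followed by the multiset of
all the $h(t_i)$. Items (1) and (2) are clear, and so is (3) for structural groups.

For an inductive group, apply (\ref{stage}) at each recursive access. This shows
that $t\sigma$ belongs to the interpretation of $(\vec z:\vec Z)D(\vec w)$ in which
$D$ is read at a stage $\alpha'$ smaller than the rank of $l_i\sigma$. By the
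hypothesis on the additional premises,
$(t\,\vec u)\theta\in J^{\alpha'}_D(\vec S')$. By $\doteq$, the values $\vec S'$ are
those of the arguments of $M$. So the rank of this argument of $q$ is at most
$\alpha'$.

\smallskip
\emph{Class with weights.} Write $t\leadsto u$ if $t\red u$, or if
$t\sim c(\vec t)$ with $c\in\cH$ and $u$ is either $t_j$ with $j$ direct, or
$t_jv\in\W$ with $j$ functional and $v\in\SN$. Let $\cD$ be the set of terms of an
inductive type from which $\leadsto$ terminates. A term of type $C(\vec w)$ that
belongs to some $I_C(\vec S)$ is in $\cD$. This follows by induction on its stage
and then on $\red$, since by (\ref{stage}) the steps of the second form lower the
stage. In particular, the terms $t_j$ and $t_jv$ arising from the weighted
arguments of a valid call are in $\cD$.

We define an ordinal $w(t)$ on $\cD$ by induction on $\leadsto$. For $c\in\cH$, put
$w(c(\vec t))=\hat c(w_j)_j$, where $w_j=w(t_j)$ if $j$ is direct and
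$w_j=\sup_vw(t_jv)$ if $j$ is functional. If $t$ is not headed by a symbol of
$\cH$, put
\[ w(t)=\sup(\{2\}\cup\{w(u)\mid t\red u\}). \]
The first clause also defines $w$ on the terms of valid calls. The \emph{skeleton}
of a term consists of the nodes labelled in $\cH$ that are reached from the root
through direct positions of such nodes. For an instance $l\sigma$ of a weighted
left-hand side, we give each variable at a weighted position the corresponding
ordinal $w_j$. Then $w(l\sigma)=\|l\|$. We prove three facts about $\cD$.

(a) $w$ is invariant under $\sim$. The terms of $\cD$ are not basic, so
Lemma~\ref{layers} applies. For a step at a node of the skeleton, use
$\|l\|=\|r\|$. Any other step is in an unweighted argument, in a functional
argument, or in a term that is not headed by a symbol of $\cH$ and, by (ii), stays
so. In the last two cases, the terms whose weight is involved keep the same
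reducts.

(b) A $\beta\cR$-step does not increase $w$, and a rule step at a node of the
skeleton decreases it.

(c) Let $e$ be a weighted term and let $\theta$ extend $\sigma$, with
$e\theta\in\cD$. If (b) holds for all the terms $\leadsto^*$-reachable from
$e\theta$, then $w(e\theta)\le\|e\|$.

We prove (c) by induction on $e$. Variables are immediate, the case $y\,u$ holds
because $u\theta\in\SN$, and the case $c(\vec t)$ reduces by monotonicity to its
weighted arguments. So consider an argument $[n:N]e'$ with instance $b$, and some
$v$. A term reachable from $bv$ by $\sim$ and $\red$ is of one of two kinds. It may
be reachable from an instance $e'\theta\{n\mapsto v'\}$ that is itself reachable
from $bv$. Then its weight is at most $\|e'\|$, by (a), (b) and the induction
hypothesis. Otherwise it is an application $b'v'$, and the same bound follows by
induction on $\red$. Hence $\sup_vw(bv)\le\|e'\|$.

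We prove (b) by induction on $\leadsto$. For a step outside the skeleton, it
follows from the suprema in the definition of $w$ and from monotonicity. For a
rule step at the root, (c) applies to $r\sigma$ and gives
$w(l\sigma)=\|l\|>\|r\|\ge w(r\sigma)$. For a rule step lower in the skeleton, use
the induction hypothesis and strict monotonicity.

To account for the steps that leave $w$ unchanged, let $\psi(t)$ be $t$ with each
maximal subterm $u$ outside the skeleton replaced by a constant. This constant is
$\kappa_u$ if $u$ is at a direct position and $\kappa'_u$ otherwise, and it depends
only on the $\sim$-class of $u$. By Lemma~\ref{height}, the rules
$\kappa_u\to\psi(u')$ and $\kappa'_u\to\kappa'_{u'}$, for $u\red u'$, form a choice
system $\cG$. By (ii), $\psi$ maps equation steps to equation steps or equalities.
It maps $\beta\cR$-steps outside the skeleton to $\cG$-steps.

For a call $p$ with term $t$, let $\mu(p)$ be the lexicographic pair made of $w(t)$
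and of the height of $\psi(t)$ for $\cG$ modulo the equations, which exists by
(iii). Item (1) follows from (a), (b) and the properties of $\psi$. Item (2)
follows from (ii). For (3), the proof of (c), applied to the arguments of $q$,
gives $w(g(\vec m)\theta)\le\|g(\vec m)\|<\|l\|=w(l\sigma)$. \qed
\end{proof}

We order the valid calls of non-flat symbols by the precedence, and then by $\mu$.

\subsubsection*{Computability.}
Say that a judgment with subject $t$ and type $T$ \emph{holds under} $\eta$ if $t$
is proper and either $T=\Box$ and $t\theta\in\SN$, or $T$ is a proper type and
$\pr t_\eta\in|T|_\eta$.

\begin{lemma}\label{adequacy}
\begin{enumerate}
\item If all valid calls are computable, then every derivable judgment
$\Delta\vdash t:T$ holds under every $\eta\models\Delta$.
\item Let $p$ be a valid call with term $l\sigma$. Assume that the valid calls that
are flat or smaller than $p$ are computable. Then every judgment $\Delta\thc t:T$
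of the derivations required by the General Schema holds under every
$\eta\models\Delta$ that extends $\eta_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The typing part, $t\theta::T\theta$, is the usual substitution lemma. In (2), it
uses that $T\rho\equiv T'\rho$ implies $T\theta\equiv T'\theta$. We prove the rest
by induction on the derivation. Note that a premise $A:s$ makes $A$ a proper type
with $A\theta\in\SN$. The cases (ax), (var) and (weak) are then immediate.

(prod) The product is proper, by the induction hypothesis for all
$a\in|A|_\eta$. Among these pairs is one whose term is a fresh variable. Hence the
instances of both components are in $\SN$. By Lemma~\ref{layers}, so is the
instance of the product.

(abs) In the same way, $[x:A]b$ is proper and its instance is in $\SN$. Its value
is in $\Val_\eta((x:A)B)$ by the induction hypothesis. This hypothesis also gives
$b\theta\{x\mapsto u\}\in\Tm_{\eta^a_x}(B)$ for all $a=(u,S)\in|A|_\eta$, and this
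property passes to the abstractions equivalent to $([x:A]b)\theta$ and to its
reducts. The application of the abstraction to $u$ is neutral. By
Lemma~\ref{layers}, its reducts come from a step in one of its two components or
from a contraction. By induction on the reductions of the two components, they are
all in $\Tm_{\eta^a_x}(B)$, and so is the application.

(app) Apply the definition of the product to $a=\pr u_\eta$, and use
Lemma~\ref{basic}(2).

(conv) In (1), use Lemma~\ref{invariance}. In (2), $\rho$ maps the predicate
variables of $\Gamma$ to variables, so $T\rho$ and $T'\rho$ are proper. Use
Lemmas~\ref{invariance} and \ref{match}.

(symb) By the induction hypothesis, $\tau_g$ is proper and
$\pr{m_i}_\eta\in|V_i\delta|_\eta$. So $q=(g,\pr{\vec m}_\eta)$ is valid. In (2), it
is flat or smaller than $p$, by Lemma~\ref{measure}(3). Thus $q$ is computable,
which is the claim, by Lemma~\ref{basic}(2). \qed
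\end{proof}

\begin{theorem}[Computability of symbols]\label{symbols}
Every valid call is computable.
\end{theorem}

\begin{proof}
Let $p=(f,\vec a)$ be valid, with term $t$, and let $Y=\Tm_{\vec a}(U)$. Suppose
first that $f$ is flat, or that $f\in\cF_1$ and $t$ is basic. Then $t\in\SN$ by
Theorem~\ref{fo}. Either $Y=\SN$ or $t$ is basic, so $t\in Y$. We treat the other
calls by induction on their order. For them, Lemma~\ref{layers} applies to $t$.

\smallskip
\emph{Equations.} Suppose that $t=l\sigma$ for an oriented equation
$l\to g(\vec m)$. By Lemmas~\ref{match} and \ref{adequacy}(2),
$q=(g,\pr{\vec m}_{\eta_p})$ is valid, and $\mu(q)=\mu(p)$ by
Lemma~\ref{measure}(2). The types $U\gamma\rho$ and $V\delta\rho$ are proper and
convertible, so the output type of $q$ is interpreted by $Y$ too. If $f$ is a
constructor, then $g$ is a constructor of the same symbol, and the arguments of
the two output types have the same values.

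Call \emph{companions} of $p$ the calls obtained by repeating this operation and
the replacement of arguments by equivalent ones. They are valid, and have the same
measure and the same set $Y$ as $p$. Every term $t'\sim_0t$ is the term of a
companion.

\smallskip
\emph{Reducts.} By Lemma~\ref{layers}, a reduct of $t$ is equivalent to the result
of a $\beta\cR$-step on the term of a companion. If the step is in an argument, we
obtain a smaller valid call, whose term is in $Y$ by the induction hypothesis. If
it is a rule step at the root, the result is in $\Tm(U\gamma\rho)=Y$ by
Lemma~\ref{adequacy}(2). So all the reducts of $t$ are in $Y$.

If $f$ is not a constructor, then $t$ is neutral: either it is basic, or its class
consists of terms of companions, none of which is headed by a constructor. Hence
$t\in Y$. If $f$ is a constructor, then $Y=I_C(\vec S)=\Phi(I)_C(\vec S)$ for some
$\vec S$. The condition defining $\Phi$ holds for the terms reached after at least
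one reduction, since these are in $Y$. It holds for the terms equivalent to $t$,
since the companions are valid. Again $t\in Y$.

\smallskip
\emph{Defined predicates.} It remains to prove that $I(f,\ov{\vec a})$ is defined
when $f$ is a defined predicate symbol. We show that all the unfoldings of this
tuple are proper, with the same candidate as value.

First, if $\vec t\equiv\vec l\theta$ for a left-hand side $F(\vec l)$ with $F$
defined, then $\vec t\to^*\vec l\sigma$ for some $\sigma$ convertible to $\theta$ on
the variables of $\vec l$. Indeed, by (D), $\vec t$ and $\vec l\theta$ have common
$\beta\cQ$-reducts, and the steps from $\vec l\theta$ all take place at or below
variable positions. Confluence then allows us to make the instances of a repeated
variable equal again.

Now follow the chain of links leading to an unfolding $(r,\eta)$. Before each link,
and before the final rule, reduce the arguments of the current call as above. At
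each link, pass to the other side of the equation as we did for companions. The
calls obtained are valid, are not greater than $p$, and represent the successive
tuples of the chain. For the last one, say $q$, the valuations $\eta_q$ and $\eta$
agree on $\FV(r)$ up to conversion. By Lemma~\ref{adequacy}(2), $r$ is proper under
$\eta$ and its value is a candidate.

Finally, consider two unfoldings $(r_1,\eta_1)$ and $(r_2,\eta_2)$. Let $t^\circ$ be
$t$ with each predicate argument $t_i$ replaced by a fresh variable $X_i$. Let
$\eta^\circ$ map $X_i$ to $a_i$ and leave the other variables unsubstituted. By
(D), the predicate arguments of the left-hand sides are variables occurring once,
and the equations only permute them. So both chains can be replayed from $t^\circ$,
with the $X_i$ put for these variables. This gives $t^\circ\equiv r_k^\circ$ for
$k=1,2$, where $r_k^\circ$ is an instance of $r_k$. By Lemma~\ref{basic}(1,2),
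$r_k^\circ$ is proper under $\eta^\circ$, with value $\I{r_k}_{\eta_k}$. As
$r_1^\circ\equiv r_2^\circ$, these two values coincide by Lemma~\ref{invariance}.
\qed
\end{proof}

Theorem~\ref{main} follows. Let $\Delta\vdash t:T$, where $\Delta$ is a finite
prefix of the environment defining $\W$. Take the identity for $\theta$, and choose
the values $x\xi\in\Val(x\Delta)$ from left to right. Candidates contain the
variables, so $(\theta,\xi)\models\Delta$. By Theorem~\ref{symbols} and
Lemma~\ref{adequacy}(1), $t\in\SN$.

\section{Termination under choice}\label{sec-choice}

We first give ways of establishing (A), then show that it cannot be weakened, and
end with examples.

\begin{proposition}\label{criteria}
A pair $(R,E)$ terminates under choice in each of the following cases.
\begin{enumerate}
\item $E$ is linear, $R$ is non-duplicating, and $R$ terminates modulo $E$.
\item The symbols have interpretations on the ordinals above some bound, strictly
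increasing in each argument, for which the equations hold and the rules strictly
decrease.
\end{enumerate}
It terminates under finite choice if $R\cup\{or(x,y)\to x,\ or(x,y)\to y\}$
terminates modulo $E$, where $or$ is a new symbol.
\end{proposition}

\begin{proof}
(1) As in \cite{rusi}, consider the multiset of the new constants of a term. It is
preserved by $E$, is not increased by $R$, and decreases under $\cG$. So a reduction
has finitely many $\cG$-steps. After the last one, replace the new constants by a
variable and use the termination of $R$ modulo $E$.

(2) By well-founded induction, interpret each constant by an ordinal greater than
the interpretations of all its right-hand sides. Then every step decreases.

For the last assertion, replace recursively a constant whose right-hand sides are
$t_1,\ldots,t_n$ by $or(t_1,or(\ldots,or(t_n,z)))$, where $z$ is a variable. Each
$\cG$-step becomes at least one $or$-step. \qed
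\end{proof}

\begin{theorem}[Exactness of the first-order condition]\label{exact}
Let $\cF_1$ consist of symbols whose argument and output types are all the same
opaque constant $o$, and let $\cR_1$ and $\cE_1$ be rules and equations over
$\cF_1$. The following are equivalent.
\begin{enumerate}
\item $(\cR_1,\cE_1)$ terminates under choice.
\item The relation $\red$ terminates in every CAC that has this first-order part
and satisfies \textup{(B)}, \textup{(C)} and \textup{(D)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{main} shows that (1) implies (2). Conversely, suppose that
$\cR_1\cup\cG$ does not terminate modulo $\cE_1$ for some choice system $\cG$.
Declare its constants as higher-order symbols of type $o$ with empty status. Order
them as in $\cG$, above $o$, and take $\cR_\omega=\cG$. Typing is preserved, by
Lemma~\ref{conv} and because all the rules and equations have type $o$. The rules
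of $\cG$ only use flat or smaller symbols, so (B) holds. Taking no strict symbol and
no defined predicate, (C) and (D) hold too. All the algebraic terms over $\cF_1$ and
the constants have type $o$, so the infinite reduction is an infinite
$\red$-sequence. \qed
\end{proof}

In the following examples, $\oplus$ and $\otimes$ are the natural (Hessenberg) sum
and product of ordinals. They obey the laws of a commutative semiring and are
strictly increasing on positive ordinals. Each example violates at least one of the
restrictions of \cite{b03}, except for the sum of Brouwer ordinals, which is covered
by the statement of \cite{b03} but not by its proof.

\begin{example}[Distributivity]
On an opaque type, take as equations AC for $+$ and $\times$, together with
\[ x\times(y+z)=x\times y+x\times z,\qquad x\times1=x. \]
This theory is non-linear and collapsing, and its classes are infinite. Interpreting
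$+,\times,1$ by $\oplus,\otimes,1$ on the positive ordinals proves (A). One cannot
add $x+0=x$ to it: we would have $t\times y\sim t\times y+t\times0$, and a
$\beta$-redex $t$ could be contracted forever.
\end{example}

\begin{example}[Arithmetic and predicates]
On $nat$, take as equations AC for $+$, $x+0=x$ and $s(x)+y=s(x+y)$.
Proposition~\ref{criteria}(1) gives (A). The equations preserve the number of
occurrences of $s$, so (C) holds with $s$ strict. We may therefore add G\"odel's
recursor, as well as a defined predicate with a commutativity equation:
\[ Eq(x,y)=Eq(y,x),\qquad Eq(s(x),s(y))\to Eq(x,y), \]
\[ Eq(0,s(y))\to\bot,\qquad Eq(0,0)\to(\bot\A\bot), \]
where $\bot=(X:\star)X$. The status of $Eq$ is one structural group. For $\cQ$,
leave out the orientation $s(x+y)\to s(x)+y$. The remaining arithmetic rules are
confluent, as they reduce any term to a normal form that is unique modulo AC. The
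part concerning $Eq$ is confluent too, and the recursor and $\beta$ form an
orthogonal system. The union is confluent, because a union of left-linear confluent
systems with no critical pairs between them is confluent \cite{ovr}.
\end{example}

\begin{example}[Higher-order symbols]
On the inductive type of Brouwer ordinals, let $+$ be AC, with the rules
\[ 0+y\to y,\quad s(x)+y\to s(x+y),\quad lim(f)+y\to lim([n:nat]f\,n+y). \]
The weights $\hat0=2$, $\hat s(x)=\widehat{lim}(x)=x\oplus1$ and
$x\mathbin{\hat+}y=x\otimes y$ satisfy (i) and (ii) and make all the calls
decreasing. Condition (iii) holds by linearity.

On an inductive type of lists of numbers, take the usual rules for concatenation
$@$ and for $map$, including $map(f,cons(x,l))\to cons(f\,x,map(f,l))$. Take as
equations the associativity of $@$ and the non-linear law
\[ map(f,l\,@\,l')=map(f,l)\,@\,map(f,l'). \]
Make all the arguments accessible, and only the lists weighted. Suitable weights
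are $2$ for $nil$, $l\oplus1$ for $cons$, $l\otimes l'$ for $@$ and $l\otimes l$ for
$map$. Condition (iii) follows from Proposition~\ref{criteria}(2), reading $@$ as
$\oplus$ and $map(f,l)$ as $f\otimes l$.
\end{example}

\section{Conclusion}

Linearity, finiteness of the classes and the absence of equations on predicates are
not needed for the strong normalization of CAC modulo equations. What matters in
the first-order part is termination under choice, and for one-sorted systems nothing
weaker will do. For higher-order symbols, our conditions are only sufficient.
However, the proof uses statuses and weights only through the three properties of
Lemma~\ref{measure}, so any other measure having them can be used instead. It would
be interesting to obtain such a measure from a path ordering, and to know whether
inductive predicates can be given some equations without letting Girard's operator
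in.

\end{document}
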